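# NON-ABELIAN SURGICAL INVARIANTS OF FOUR-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two invariants of closed oriented four-manifolds are constructed from the cabled Kauffman brackets of a surgery link. Unlike Broda's SU(2) invariant, they are not functions of the linking matrix. They separate infinitely many homology spheres, and also two manifolds on which all Crane–Yetter and dichromatic invariants agree. The construction uses arbitrarily high levels. We prove that, three small levels aside, every invariant depending continuously on the brackets at finitely many levels is a function of the linking matrix.

## Introduction

The SU(2) three-manifold invariant of Witten, Reshetikhin and Turaev is obtained by colouring a surgery link with a skein element $\omega$ and taking the Kauffman bracket [1]. Broda [2] carried this procedure over to four dimensions by putting $\omega$ on the 1-handles and its even part $\omega^+$ on the 2-handles. His aim was a *non-abelian* invariant, one that sees more than the linking matrix. The resulting invariant $\mathcal I_r$ was, however, soon found to be classical [3].

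Later work changed the algebraic input. Petit [4], and then Bärenz and Barrett [5], defined *dichromatic invariants* from pairs of fusion categories. These include $\mathcal I_r$ and the Crane–Yetter invariants of all ribbon fusion categories, and some of them count homomorphisms from $\pi_1$ to a finite group. There are also non-semisimple versions [6]. Reutter [7] proved that semisimple oriented field theories cannot detect exotic smooth structures. Such structures have been detected by Khovanov homology and, on non-orientable manifolds, by a state sum [8].

This leaves the original question. Does the Kauffman bracket itself give a non-abelian invariant? Can such an invariant see something that every dichromatic invariant misses? Would a better formula at a fixed level suffice, perhaps a non-linear one that comes from no field theory?

We answer the first two questions affirmatively (Theorems 1 and 2). We answer the third negatively for all continuous formulas, except at three levels (Theorem 3). The new invariants are determined by $\pi_1$ and $w_2$, so they do not detect exotic structures.

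Several ingredients have precedents. The passage from skeins to integrals over SU(2) is that of Bullock, Frohman and Kania-Bartoszyńska [9]. Growth exponents of similar integrals were studied by Bonzom and Smerlak [10], who computed them when the singularities of the representation variety can be neglected. The paired slides in Theorem 3 are Habiro's band-slides [11], and Proposition 4 is a Galois relation of the kind considered in [12].

## Construction of the invariants

Let $\mathcal M$ be a closed connected oriented smooth four-manifold, presented by a *special framed link*
$$\mathcal L=\bigcup_{i=1}^{n}K_i\ \cup\ \bigcup_{j=1}^{\dot n}\dot K_j .$$
The ordinary knots $K_i$, with framings $f_i$, are the 2-handles. The special knots $\dot K_j$ form a zero-framed unlink and are the 1-handles. Surgery on all of $\mathcal L$ gives a connected sum of copies of $S^1\times S^2$.

The passages of $K_i$ through disjoint discs spanning the special knots spell a word $W_i$. These words are the relators of a presentation of $\pi=\pi_1(\mathcal M)$ on $\dot n$ generators. The cochain $K_i\mapsto f_i \bmod 2$ represents $w_2(\mathcal M)$ [13].

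*Notation.* For $r\ge2$ put
$$A=e^{\pi i/4r},\qquad k=2r-2,\qquad [j]=\frac{\sin(j\pi/2r)}{\sin(\pi/2r)}.$$
The *colour* $c\in\{0,\dots,k\}$ is the Chebyshev polynomial $S_c(\alpha)$ in the core $\alpha$ of the annulus. Put
$$\Delta_c=(-1)^c[c+1],\qquad \mu_c=(-1)^cA^{c(c+2)},\qquad s(c,y)=\frac{[(c+1)(y+1)]}{[c+1][y+1]}.$$
Let $\omega=\sum_c\Delta_cS_c$, with even and odd parts $\omega^\pm$. For the zero-framed unknot $U$, write $N=\langle\omega^+_U\rangle=\langle\omega^-_U\rangle$.

We use the following standard facts [1, 14].

- A curl multiplies a strand of colour $c$ by $\mu_c^{\pm1}$.
- Strands of colours $c,y$ fuse into the *channels* $z\equiv c+y \pmod 2$ with $|c-y|\le z\le\min(c+y,\,2k-c-y)$. Their double crossing $M$ acts on channel $z$ by $\mu_z/\mu_c\mu_y$. The mean of these numbers, with weights $[z+1]$, is $s(c,y)$.
- A meridian coloured $S_c$ multiplies a strand of colour $y$ by $\Delta_c\,s(c,y)$. A meridian coloured $\omega^\pm$ multiplies it by $N(\delta_{y0}\pm\delta_{yk})$.

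We have $s(c,0)=1$ and $s(c,k)=(-1)^c$. If $0<c,y<k$, there are two consecutive channels, and $\mu_{z+2}/\mu_z=e^{\pi i(z+2)/r}\neq1$. Hence
$$|s(c,y)|<1\qquad(0<c,y<k).\tag{1}$$

**Proposition 1.** *For every polynomial $P$,*
$$\lim_{r\to\infty}\frac{\bigl\langle\prod_iP(\alpha)_{K_i}\prod_j\omega_{\dot K_j}\bigr\rangle}{\langle\omega_U\rangle^{\dot n}}=\int_{SU(2)^{\dot n}}\prod_iP\bigl(-(-1)^{f_i}\operatorname{tr}W_i(g)\bigr)\,dg,\tag{2}$$
*where $dg$ is the Haar probability measure.*

*Proof.* Replacing $A$ by $-A$ fixes each $\Delta_c$ and multiplies the bracket of a link by $(-1)^f$, where $f$ is the sum of its framings. This accounts for the signs $(-1)^{f_i}$, so we may let the variable tend to $-1$. By linearity it suffices to treat cables of the $K_i$.

Suppose $q$ strands cross the disc of $\dot K_j$. Once $k\ge q$, the loop $\omega/\langle\omega_U\rangle$ acts on them as the projector onto channel $0$. This projector is $\sum_{u,v}(G^{-1})_{uv}\,u\bar v$, where $u,v$ are the crossingless matchings of $q$ points and $G$ is their Gram matrix. At $A=-1$ the matchings form a basis of the SU(2)-invariants in $(\mathbb C^2)^{\otimes q}$. So $G$ is invertible there, and the projector tends to $\int g_j^{\otimes q}\,dg_j$.

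At $A=-1$ the bracket is the tensor calculus of the purely odd space $\mathbb C^2$ with its symplectic form. Each closed strand therefore contributes minus the trace of the product of the $g_j^{\pm1}$ along it. ∎

Let $B_m$ and $B'_m$ denote the left side of (2) for $P=(\alpha^2/4)^m$ and $P=((2-\alpha)/4)^m$ respectively.

**Corollary.**
$$B_m=\int\prod_i\Bigl(\frac{\operatorname{tr}W_i(g)}2\Bigr)^{2m}dg,\qquad B'_m=\int\prod_i\Bigl(\frac{2+(-1)^{f_i}\operatorname{tr}W_i(g)}4\Bigr)^mdg .$$

**Theorem 1.** *With the convention $\log0=-\infty$, the limits*
$$\mathcal D(\mathcal M)=3\dot n+2\lim_{m\to\infty}\frac{\log B_m}{\log m},\qquad \mathcal D'(\mathcal M)=3\dot n+2\lim_{m\to\infty}\frac{\log B'_m}{\log m}$$
*exist in $\mathbb Q_{\ge0}$ and $\mathbb Q_{\ge 0}\cup\{-\infty\}$ respectively. They are independent of $\mathcal L$ and additive under connected sum. Moreover:*

*(a) $\mathcal D(\mathcal M)=0$ if and only if every homomorphism $\pi\to SO(3)$ is trivial;*

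*(b) $\mathcal D'(\mathcal M)\ne-\infty$ if and only if $w_2(\mathcal M)$ is the second Stiefel–Whitney class of a flat SO(3)-bundle.*

Invariance will be checked on the Tietze moves. Together with their inverses, these connect any two finite presentations of $\pi$:

(T1) adding a relator that is a consequence of the others;

(T2) adding a generator $x$ and a relator $xW^{-1}$, where $W$ is a word in the old generators.

*Proof.* Take any presentation of $\pi$ with $p$ generators and relators $W_i$. Using the Euclidean matrix norm, put
$$\delta(g)=\max_i\|W_i(g)-1\|,\qquad X(\varepsilon)=\{g\in SO(3)^p:\delta(g)\le\varepsilon\}.$$
Let $R$ be a non-empty union of components of $X(0)=\operatorname{Hom}(\pi,SO(3))$. For small $\varepsilon$, let $v_R(\varepsilon)$ be the volume of the part of $X(\varepsilon)$ near $R$.

The function $\delta^2$ is comparable to the real-analytic function $\sum_i\|W_i-1\|^2$. The theorem on volumes of sublevel sets of analytic functions, a consequence of resolution of singularities [15], gives
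$$v_R(\varepsilon)\asymp\varepsilon^{\gamma}|\log\varepsilon|^{\kappa}\qquad(\varepsilon\to0)\tag{3}$$
with $\gamma$ rational and $\kappa$ a non-negative integer. Here $\asymp$ means that the ratio lies between positive constants. Put $d(R)=3p-\gamma$.

In (T1), let the new relator be a product of at most $l\geq1$ conjugates of old relators and their inverses. Since the norm is bi-invariant, the new sets satisfy $X'(\varepsilon)\subset X(\varepsilon)\subset X'(l\varepsilon)$. So $\gamma$ is unchanged. In (T2), the volume is multiplied by that of an $\varepsilon$-ball in SO(3), so $\gamma$ and $3p$ both increase by $3$. Thus $d(R)$ does not depend on the presentation.

Return to the presentation given by $\mathcal L$. The integrand of $B_m$ descends to $SO(3)^{\dot n}$. Near $X(0)$ it lies between $e^{-C_1m\delta^2}$ and $e^{-C_2m\delta^2}$, and elsewhere it is exponentially small. By (3), $B_m\asymp m^{-\gamma/2}(\log m)^\kappa$. Therefore $\mathcal D(\mathcal M)=d(X(0))$.

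The integrand of $B'_m$ equals $1$ exactly where $W_i(g)=(-1)^{f_i}$ for all $i$. If $g\in SU(2)^{\dot n}$ lifts $\rho\in X(0)$, the signs $W_i(g)$ form a cochain representing $w_2(\rho)$. Changing the lift adds an arbitrary coboundary. So the locus in question projects onto
$$R'=\{\rho:\ w_2(\rho)=w_2(\mathcal M)\},$$
which is a union of components of $X(0)$. The projection $SU(2)^{\dot n}\to SO(3)^{\dot n}$ is a finite covering, so the same estimate gives $\mathcal D'(\mathcal M)=d(R')$. If $R'$ is empty, $B'_m$ is exponentially small and $\mathcal D'=-\infty$. This proves invariance and (b).

Connected sums are presented by split unions, on which $B_m$ and $B'_m$ are multiplicative. This gives additivity.

Finally, there are two bounds. If $R$ contains a smooth $e$-dimensional disc, then $X(C\varepsilon)$ contains its $\varepsilon$-neighbourhood, so $d(R)\ge e$. In particular $d(R)\ge0$. On the other hand, the differential of $(W_i)_i$ at $\rho$ has kernel $Z^1(\pi;\operatorname{Ad}\rho)$. By the implicit function theorem, a small neighbourhood of $\rho$ meets $X(\varepsilon)$ in volume
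$$O\bigl(\varepsilon^{\,3p-\dim Z^1(\pi;\operatorname{Ad}\rho)}\bigr).\tag{4}$$
A non-trivial $\rho$ has a conjugacy class of dimension at least $2$, so it forces $\mathcal D\ge2$. If there is no such $\rho$, then $H_1(\pi)=0$, and (4) gives $\mathcal D=0$. This proves (a). ∎

*Remarks.* (i) For fixed $r$, inequality (1) shows that $(\alpha/\Delta_1)^{2m}\to\omega^+/N$ as $m\to\infty$. So, up to normalization, $\mathcal I_r$ and $\mathcal D$ come from the same double sequence of brackets. For $\mathcal I_r$ one lets $m\to\infty$ at fixed $r$, and for $\mathcal D$ one lets $r\to\infty$ first.

(ii) The spun Poincaré sphere $\Sigma$ is a homology sphere whose fundamental group is the binary icosahedral group. This group is finite, so $\dim Z^1\le3$, and it has an irreducible representation in SO(3). Hence $\mathcal D=\mathcal D'=3j$ on the connected sum of $j$ copies of $\Sigma$.

## Comparison with the dichromatic invariants

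The invariant $I_F$ of [5] is attached to a pivotal functor $F:\mathcal A\to\mathcal C$ from a spherical fusion category to a ribbon fusion category over $\mathbb C$. Write $\Omega=\sum_Y(\dim Y)\,Y$ for the Kirby colour of a fusion category, the sum being over simple objects. One colours the special knots by $\Omega_{\mathcal C}$ and the ordinary knots by $F\Omega_{\mathcal A}$. One then divides by a factor depending only on $F$, $n$ and $\dot n$.

*Notation.* Given a finite presentation $\mathcal P$ of a group $\Gamma$, draw a special knot for each generator and a zero-framed ordinary knot for each relator. Add a zero-framed ordinary meridian to each relator knot. The result presents the double $\mathcal M_{\mathcal P}$ of a 2-handlebody [13]. This is a closed spin manifold with signature zero and fundamental group $\Gamma$.

The next statement extends the finite-group computation in [5, §6.3].

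**Proposition 2.** *For each $F$ there is a finite group $H$ with $I_F(\mathcal M_{\mathcal P})=C\,|\operatorname{Hom}(\Gamma,H)|$. The constant $C$ depends only on $F$ and on the numbers of generators and relators.*

*Proof.* Let $\mathcal B\subset\mathcal C$ be the fusion subcategory of summands of objects $FX$, and let $J:\mathcal B\to\mathcal A$ be adjoint to $F$. The coefficient of a simple object $Y$ in $F\Omega_{\mathcal A}$ is $\dim JY$. Choose a projector of some $FX$ onto $Y$; its trace is $\dim Y$. Since $J$ is an $\mathcal A$-module functor and $F$ is pivotal, the induced projector of $JFX=X\otimes J1$ has partial trace $(\dim Y)\,\mathrm{id}_{J1}$ over $X$. Hence $\dim JY=\dim Y\cdot\dim J1$, so $F\Omega_{\mathcal A}$ is a multiple of $\Omega_{\mathcal B}$.

A meridian coloured $\Omega_{\mathcal B}$ kills the simple objects of $\mathcal B$ that are not transparent in $\mathcal B$, and multiplies the others by a fixed constant. So the relator knots may be coloured by $\Omega_{\mathcal T}$, where $\mathcal T$ is the symmetric category of transparent objects. By Deligne's theorem [16], $\mathcal T$ is the category of representations of a finite group $G$, with its symmetry possibly twisted by a parity.

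In the same way, a special knot projects the strands passing through it onto the part that is transparent in $\mathcal C$. The objects of $\mathcal T$ transparent in $\mathcal C$ form a subcategory $\operatorname{Rep}(G/H)$, with $H$ normal in $G$. So a special knot acts as a fixed multiple of $\sum_{h\in H}h$.

Now evaluate in super vector spaces. For a choice of $h\in H^{\dot n}$, the $i$-th relator knot contributes
$$\sum_V\dim V\operatorname{tr}_VW_i(h)=|G|\,\delta_{W_i(h),1}.$$
No sign survives, because the framing is zero and the categorical trace and dimension of $V$ carry the same sign. Summing over $h$ gives the claim. ∎

We next construct two groups with the same finite quotients. Obtaining nilpotent groups of this kind from locally isomorphic forms is a classical idea; compare [17].

Let $\mathcal O_0$ be a maximal order in the definite rational octonions, and let $\mathcal O_1$ be the split octonions over $\mathbb Z$. These rings become isomorphic over $\mathbb Z_p$ for every prime $p$ [18]. For either ring $\mathcal O$ define
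$$\psi:\Lambda^2\mathcal O\to\mathcal O,\qquad\psi(x,y)=\bar xy-\bar yx.$$
Take the free Lie ring on $\mathcal O^*$, divide by the ideal generated by the image of $\psi^*:\mathcal O^*\to\Lambda^2\mathcal O^*$, and then divide by torsion. Call the resulting graded Lie ring $\mathfrak q$, and put $\mathfrak n=\mathfrak q/\mathfrak q_{>25}$.

Fix a positive integer $e$ that clears the denominators of the Campbell–Hausdorff series up to degree $25$. Then
$$X*Y=e^{-1}\log(\exp eX\,\exp eY)$$
is an integral Lie polynomial on $\mathfrak n$. It makes $\mathfrak n$ a finitely generated nilpotent group $\Gamma$, hence a finitely presented one, with first Betti number $8$. We obtain two groups $\Gamma_0$ and $\Gamma_1$.

**Proposition 3.** *$|\operatorname{Hom}(\Gamma_0,H)|=|\operatorname{Hom}(\Gamma_1,H)|$ for every finite group $H$.*

*Proof.* Let $t=|H|$. The kernel $t\mathfrak n$ of $\Gamma\to(\mathfrak n/t\mathfrak n,*)$ consists of $t$-th powers, so every homomorphism to $H$ factors through this quotient. The construction of $\mathfrak n$ commutes with $\otimes\,\mathbb Z_p$. Hence $\mathfrak n_0/t\mathfrak n_0\cong\mathfrak n_1/t\mathfrak n_1$ as Lie rings, and so as groups. ∎

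Choose presentations of $\Gamma_0,\Gamma_1$ with equal numbers of generators and equal numbers of relators. Let $\mathcal M_0,\mathcal M_1$ be the corresponding doubles.

**Theorem 2.** *The spin manifolds $\mathcal M_0$ and $\mathcal M_1$ have the same Euler characteristic, signature and invariants $I_F$. In particular, all their Broda, Petit and Crane–Yetter invariants agree. However,*
$$\mathcal D'(\mathcal M_0)\le\mathcal D(\mathcal M_0)\le12<\tfrac{25}2\le\mathcal D'(\mathcal M_1)\le\mathcal D(\mathcal M_1).$$

*Proof.* The first assertion follows from the construction and Propositions 2 and 3. By the proof of Theorem 1, we may use any presentations for the estimates. Take as generators a basis $u_1,\dots,u_8$ of $\mathcal O^*$ together with further elements $v_1,\dots,v_l$, so that $p=8+l$.

We identify a tuple $a=(a_1,\dots,a_8)$ of vectors in $\mathbb R^3$ with the linear map $u_i\mapsto a_i$, and so with a triple $(x_1,x_2,x_3)$ in $\mathcal O\otimes\mathbb R$. For $\xi\in\mathcal O^*$ write $\psi^*\xi=\sum_{i<j}\xi_{ij}\,u_i\wedge u_j$. Then
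$$\sum_{i<j}\xi_{ij}\,a_i\times a_j=\bigl(\xi\psi(x_2,x_3),\ \xi\psi(x_3,x_1),\ \xi\psi(x_1,x_2)\bigr).\tag{5}$$

*Upper bound.* Let $\rho:\Gamma_0\to SO(3)$ be non-trivial. The fixed subspace of $\operatorname{Ad}\rho$ has dimension $f\le1$. A nilpotent group has no cohomology with coefficients in a finite-dimensional module without fixed vectors [19]. Hence $\dim Z^1=(3-f)+8f\le10$. By (4) and compactness, it remains to treat a neighbourhood of the trivial representation.

By the Mal'cev correspondence [20], the $u_i$ generate a subgroup $\Gamma'$ of finite index. Also, each element of $\mathfrak n_{\ge3}$ has a power in $[\Gamma',[\Gamma',\Gamma']]$. This applies to the product of group commutators $\prod_{i<j}[u_i,u_j]^{\xi_{ij}}$. So, for a suitable $t\geq1$, we may include among the relators:

- one relator expressing each $v_j^t$ as a word in the $u_i$;
- for each $\xi$ in a basis of $\mathcal O^*$, a word $W_\xi$ in the $u_i$ that is a product of conjugates of the $[u_i,u_j]^{\pm1}$, with total exponents $t\xi_{ij}$.

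Represent the image of $u_i$ by a unit quaternion near $1$ with imaginary part $a_i$, and put $\tau=\max|a_i\times a_j|$. The commutator $[u_i,u_j]$ maps to $1+2a_i\times a_j+O(|a|\tau)$. Therefore
$$W_\xi\mapsto1+2t\sum_{i<j}\xi_{ij}\,a_i\times a_j+O(|a|\tau).$$
In the definite octonions $|\psi(x,y)|=2|x\wedge y|$. So by (5) the largest of the main terms is comparable to $\tau$. For small $|a|$ it follows that $\tau\le C\varepsilon$ on $X(\varepsilon)$.

If the longest $a_i$ has length $\lambda$, the other seven lie in a cylinder of length $2\lambda$ and radius $\min(\lambda,C\varepsilon/\lambda)$. These tuples have volume at most a constant times
$$\int_0^1\lambda^{2}\,\lambda^7\min(\lambda,\varepsilon/\lambda)^{14}\,d\lambda=O(\varepsilon^{12}).$$
Given $a$, the image of each $v_j$ is confined to volume $O(\varepsilon^3)$, because the $t$-th power map is a local diffeomorphism at $1$. The total volume is $O(\varepsilon^{3l+12})=O(\varepsilon^{3p-12})$. Thus $\mathcal D(\mathcal M_0)\le12$.

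*Lower bound.* In the split real octonions choose

- a non-zero $x_1$ of norm zero (7 parameters);
- $x_2$ in the four-dimensional space $x_1(\mathcal O_1\otimes\mathbb R)$, not proportional to $x_1$ (4 parameters);
- $x_3$ in the span of $x_1,x_2$ (2 parameters).

These triples form a 13-dimensional cone. Since $\bar x_1(x_1y)=(\bar x_1x_1)y=0$, the right side of (5) vanishes on it. So each point $a$ of the cone defines a Lie homomorphism $\varphi_a:\mathfrak q\to(\mathbb R^3,\times)=\mathfrak{so}(3)$. On $\mathfrak q_j$ it is homogeneous of degree $j$ in $a$.

Identify $\mathfrak n$ with $\mathfrak q_{\le25}$ and put $\rho_a(X)=\exp(e\varphi_aX)$. For fixed $X,Y$, the Campbell–Hausdorff formula gives
$$\rho_a(X)\rho_a(Y)=\rho_a(X*Y)+O(|a|^{26}).$$
So the images of the generators satisfy all relators up to $O(|a|^{26})$.

Fix a compact 13-disc $Q$ in the cone, let $\lambda$ be small, and put $\varepsilon=\lambda^{26}$. The disc $\lambda Q$ contains a constant times $(\lambda/\varepsilon)^{13}=\varepsilon^{-25/2}$ points at mutual distance at least $\varepsilon$. Since $\rho_a(u_i)=\exp(ea_i)$, the corresponding points of $SO(3)^p$ are centres of disjoint balls of radius comparable to $\varepsilon$. These balls lie in $X(C\varepsilon)$, and their total volume is comparable to $\varepsilon^{3p-25/2}$.

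The balls are near the trivial representation, which belongs to $R'$ because $\mathcal M_1$ is spin. Thus $\mathcal D'(\mathcal M_1)\ge25/2$. The inequality $\mathcal D'\le\mathcal D$ holds because $R'\subset X(0)$. ∎

## Invariants of bounded level

Fix a finite set of values of $r$, none equal to $2$, $3$ or $5$. All statements below hold for these values simultaneously.

*Notation.* Number and orient the components $L_1,\dots,L_{n+\dot n}$ of $\mathcal L$, with the ordinary knots first. The linking matrix $\ell k$ is understood to record which components are special. For a colouring $c=(c_1,\dots,c_{n+\dot n})$ put
$$\phi_{\mathcal L}(c)=\Bigl\langle\prod_i(S_{c_i}/\Delta_{c_i})_{L_i}\Bigr\rangle .$$
Every cabled bracket of $\mathcal L$ at the chosen levels is a linear function of the vector $\phi_{\mathcal L}$.

Call $\mathcal L'$ a *modification* of $\mathcal L$ if it is obtained by sliding ordinary knots over other components and has the same linking matrix. A modification presents the same four-manifold.

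For $i\le n$ and $j\ne i$, define an operator $P_{ij}$ on functions of colourings. If $c_i\in\{0,k\}$, put $(P_{ij}\phi)(c)=\phi(c)$. Otherwise put
$$(P_{ij}\phi)(c)=\frac1N\sum_{c_j'\equiv c_j\ (2)}\Delta_{c_j'}^2\ \phi(c_1,\dots,c'_j,\dots,c_{n+\dot n}).$$

**Proposition 4.** *There is a zero-framed knot $T$ for which $\kappa_x=\langle(S_x)_T\rangle/\Delta_x$ satisfies $\kappa_0=\kappa_k=1$, and $|\kappa_x|<1$ for all other even $x$.*

*Proof.* Let $b$ be a common multiple of the numbers $2r$. Choose $a>0$ with $a\equiv5\pmod{72}$ and $a\equiv2$ modulo each prime factor $\geq5$ of $b$. Then $a$ is prime to $b$. Each $2r$ is divisible by $8$, $9$, $12$ or a prime $\ge5$. So the residue $a'$ of $a$ modulo $2r$ is odd and satisfies $1<a'<2r-1$.

Let $T$ be the $(a,b)$ torus knot. For even $x$, the Rosso–Jones–Morton formula [21] reads
$$\langle(S_x)_T\rangle=\mu_x^{-ab}\sum_{j=-x/2}^{x/2}A^{4bj(aj+1)}[2aj+1].$$
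Since $A^{4b}=1$, this equals
$$\sum_j[2aj+1]=\sum_jA^{4aj}=\frac{[a'(x+1)]}{[a']}.$$
Thus $\kappa_x=s(x,a'-1)$, and (1) applies. ∎

**Proposition 5.** *The vector $P_{ij}\phi_{\mathcal L}$ is a limit of vectors $\phi_{\mathcal L'}$, with $\mathcal L'$ a modification of $\mathcal L$.*

*Proof.* Bring an arc of $L_i$ into a tubular neighbourhood $V$ of $L_j$. Using the framing, identify $V$ with (annulus)$\,\times I$, so that $L_j$ is a horizontal circle and the arc is vertical. Fix a colouring, and write $c=c_i$.

We first reduce to a local computation. Given a tangle in $V$ with two ends of colour $c$, thread the hole of $V$ with a vertical strand of colour $y$. This gives an operator on the strands $c,y$, that is, a function of their channel $z$. The bracket of the whole link is a linear function of these operators, for $0\le y\le k$. Indeed, the exterior of $V$ is obtained by surgery from a standard solid torus. We may colour that surgery link by $\omega$, normalize, and fuse everything passing through the hole.

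A slide of $L_i$ over $L_j$ takes the arc once round the hole. It gives the operator $M$ or $M^{-1}$, according to its direction. Perform $t$ pairs of opposite slides at successive heights, and tie $l$ copies of $T$ in each band. The result is a modification of $\mathcal L$. We let $l\to\infty$ first and then $t\to\infty$.

Fuse the two edges of a band into their channels $x$, all of which are even. This writes $M=\sum_xM_x$. Here $M_x$ is a multiple of the diagram $H_x$ in which the strands $c$ and $y$ are joined by a rung of colour $x$. The knots multiply $M_x$ by $\kappa_x^l$. As $l\to\infty$, the operator $M$ is therefore replaced by
$$E=M_0+M_k .$$
The $H_x$ are orthogonal for the trace pairing, whose weights are $[z+1]$ up to a common sign. So $E$ is the orthogonal projection of $M$ onto the span of $H_0=1$ and $H_k$.

The diagram $H_k$ is admissible only when $c=y=h$, where $h=k/2$. In every other case $E=s(c,y)$.

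Suppose $c=y=h$. Then $H_k^2$ is constant, because two rungs of colour $k$ fuse only to colour $0$. The value of $H_k$ on channel $z$ is a tetrahedral coefficient divided by $\theta(h,h,z)$. In the formulas of [14], this tetrahedral sum has a single term, which is positive, and $\theta(h,h,z)$ has sign $(-1)^{h+z/2}$. So $H_k$ is a non-zero multiple of $(-1)^{z/2}$.

The two values of $E$ are therefore the weighted means of $\mu_z/\mu_h^2$ over $z\equiv0$ and over $z\equiv2\pmod4$. Since $r\ne2,3,5$, the channels $0,2,4,6$ all occur, and
$$\mu_4/\mu_0=e^{6\pi i/r}\ne1,\qquad\mu_6/\mu_2=e^{10\pi i/r}\ne1 .$$
So both means have modulus less than $1$.

Together with (1), this shows that $|E|<1$ when $0<c,y<k$, and $|E|=1$ otherwise. The opposite slide gives $\bar E$. Including the circle $L_j$, the operator of the whole tangle thus tends to
$$|E|^{2t}\,\Delta_{c_j}\,s(c_j,y).$$
If $c\in\{0,k\}$, this is the original operator. Otherwise, as $t\to\infty$ it tends to $\Delta_{c_j}(\delta_{y0}+(-1)^{c_j}\delta_{yk})$. That is the operator of the original tangle with $L_j$ coloured by $\Delta_{c_j}\omega^\pm/N$, the sign being $(-1)^{c_j}$. Dividing by the $\Delta$'s gives $P_{ij}\phi_{\mathcal L}$. ∎

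We also need the value of the refined three-manifold invariants [22] on $\#S^1\times S^2$. For a parity vector $\epsilon\in\mathbb Z_2^{\,n+\dot n}$, let $Z(\epsilon)$ be the bracket with $\omega^+$ on the components where $\epsilon_i=0$ and $\omega^-$ on the others.

**Proposition 6.** *Let $\nu,b_+,b_-$ be the numbers of zero, positive and negative eigenvalues of $\ell k$, and let $U_\pm$ be the $\pm1$-framed unknots. Then*
$$Z(\epsilon)=N^\nu\langle\omega_{U_+}\rangle^{b_+}\langle\omega_{U_-}\rangle^{b_-}$$
*if $\ell k\,\epsilon\equiv(r-1)\operatorname{diag}\ell k\pmod2$, and $Z(\epsilon)=0$ otherwise.*

*Proof.* Sliding $L_i$ over $L_j$ preserves $Z$ if $\epsilon_j$ is replaced by $\epsilon_j+\epsilon_i$ [22]. The same substitution preserves the congruence. Both sides of the formula are multiplicative under split union, and $\langle\omega_{U_\pm}\rangle\neq0$. By Kirby's theorem it therefore suffices to check $U$ and $U_\pm$. For $U$ the formula is the definition of $N$. For $U_\pm$, the identity $\mu_{k-c}=(-1)^{r-1+c}\mu_c$ cancels the colours $c\not\equiv r-1\pmod 2$. ∎

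**Theorem 3.** *Let $\mathcal I$ be an invariant of closed connected oriented smooth four-manifolds. Suppose that for every special framed link*
$$\mathcal I(\mathcal M_{\mathcal L})=\Phi_{\ell k}(\phi_{\mathcal L}),$$
*where each $\Phi_{\ell k}$ is a continuous complex function on the vector space of functions of colourings, and may depend arbitrarily on the linking matrix. Then $\mathcal I(\mathcal M_{\mathcal L})$ depends only on the linking matrix of $\mathcal L$.*

*Proof.* Adding split zero-framed ordinary unknots does not change $\mathcal M$, so we may assume $n\ge2$. Let $\mathcal Y$ be the closure of the set of vectors $\phi_{\mathcal L'}$, where $\mathcal L'$ runs over the modifications of $\mathcal L$. The function $\Phi_{\ell k}$ is constant on $\mathcal Y$. It suffices to find a point of $\mathcal Y$ that depends only on $\ell k$.

By Proposition 5 and continuity, $P_{ij}\mathcal Y\subset\mathcal Y$. Each $P_{ij}$ is an orthogonal projection for the weights $\prod_i\Delta_{c_i}^2$. The powers of the product of all the $P_{ij}$ converge to the orthogonal projection $\Pi$ onto their common fixed space. Hence $\Pi\phi_{\mathcal L}\in\mathcal Y$.

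Call an ordinary knot *active* in a colouring if its colour is neither $0$ nor $k$. The projection $\Pi$ averages over the classes generated by one rule: if $L_i$ is active, any other colour may be changed within its parity. There are two kinds of classes.

First, a colouring with no active knot is a class by itself. Changing a crossing between colours $k$ and $y$ multiplies the bracket by $(-1)^y$, and $\mu_k=\pm1$. Since the special knots form an unlink,
$$\phi_{\mathcal L}(c)=\prod_{i\le n,\ c_i=k}\Bigl(\mu_k^{f_i}\prod_{j>n}(-1)^{c_j\,\ell k_{ij}}\Bigr).\tag{6}$$

Second, the colourings of a given parity $\epsilon$ that have an active knot form a single class. Indeed, an active knot can make a second ordinary knot active by giving it colour $1$ or $2$. So any prescribed ordinary knot can be given any prescribed active colour of its parity. After that, all other colours can be set freely within their parities.

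The weighted sum of $\phi_{\mathcal L}$ over such a class is $Z(\epsilon)$ minus a weighted sum of terms (6). By Proposition 6 and (6), $\Pi\phi_{\mathcal L}$ depends only on $\ell k$. ∎

**Corollary.** *(a) The conclusion of Theorem 3 also holds for invariants with values in $\mathbb C(A)$ that are given, for each linking matrix, by a polynomial over $\mathbb C(A)$ in finitely many cabled Kauffman bracket polynomials.*

*(b) No invariant as in Theorem 3 or in (a) separates two manifolds with $H_1=0$ and isomorphic intersection forms. In particular, none separates a homology sphere from $S^4$, or detects an exotic simply connected manifold.*

*Proof.* (a) Take two links with the same linking matrix. For every large $r$, substitute $A=e^{\pi i/4r}$ and apply Theorem 3. The difference of the two values is then a rational function with infinitely many zeros.

(b) If $H_1=0$, slides among the ordinary knots bring the block linking ordinary to special knots to the form $\binom I0$. Slides over the special knots, followed by further ordinary slides, then reduce $\ell k$ to a direct sum of the intersection form, a zero matrix, and blocks $\left(\begin{smallmatrix}f&1\\1&0\end{smallmatrix}\right)$ with $f\in\{0,1\}$. Summands of the last two kinds can be added at will by introducing cancelling handles. So the two manifolds have presentations with the same linking matrix. ∎

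*Remarks.* (i) Summing Proposition 6 over the parities of the special knots evaluates the numerator of $\mathcal I_r$. Up to normalization, it counts the elements of $H^1(\mathcal M;\mathbb Z_2)$ for odd $r$, and the spin structures for even $r$. The invariants $\mathcal D$ and $\mathcal D'$ are non-abelian counterparts of these two counts.

(ii) Theorem 3 does not cover $r=2,3,5$ or discontinuous functions $\Phi$. Theorem 2 makes no claim about the non-semisimple invariants of [6].
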